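\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Iso}{\mathcal I}
\newcommand{\Nd}{\mathcal N}

\begin{document}

\title{Dark Matter from Evaporating Primordial Black Holes:\\
Response to the Mass Spectrum and Residual Isocurvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dark matter (DM) emitted by primordial black holes (PBHs) that dominate the early universe has been argued to depend only on the peak of the PBH mass spectrum, and also to be adiabatic. We derive the exact linear response of the DM yield to a change of an arbitrary spectrum, including the backreaction on the expansion and a non-conformal plasma. The entropy weights heavy holes more strongly than the DM does, so an isocurvature mode can survive however long the domination lasts. For superheavy DM and critical collapse from a spike or a flat plateau, its ratio to the curvature perturbation generated by the holes is about $-15\gamma/\nu_c^2$, where $\gamma\simeq0.356$ and $\nu_c$ is the collapse threshold in standard deviations. For $20\le\nu_c^2\le80$ we show that its magnitude exceeds $0.043$, even across the QCD crossover, while Planck allows $0.033$. Such holes can therefore generate both the DM and the observed perturbations only if they dominate for fewer than 13 e-folds. In the limit of long domination, local non-Gaussianity must satisfy $|f_{NL}|<0.1$.
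\end{abstract}

\section{Introduction}

The Standard Model (SM) contains no candidate for the dark matter (DM), which supplies about a quarter of the present energy density \cite{Planck6}. All evidence for DM is gravitational, so it is natural to look for production mechanisms that need no other interaction. Hawking radiation \cite{Hawking} from primordial black holes (PBHs) is one of them. Holes lighter than about $10^9$\,g disappear before Big Bang Nucleosynthesis (BBN), and they may dominate the universe first. They then produce the DM together with almost all of the entropy \cite{Fujita,Cheek1}.

PBHs can form from large density fluctuations, from closed domain walls and in several other ways, and each mechanism gives an extended mass spectrum. Chattopadhyay, Chaudhuri and Khlopov \cite{CCK} estimated the DM yield for the first two mechanisms. They concluded that it is fixed by the peak mass, independently of the mechanism, and they left flat spectra open. Extended spectra were also considered in \cite{Allahverdi}. Numerical solutions for particular families have since shown that the width matters \cite{Cheek2}, and now include spin and superradiance \cite{Rotating}.

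The spectrum can also vary in space. A coupling between long and short modes modulates the PBH abundance on the scales of the cosmic microwave background (CMB) \cite{Tada,Young,vanLaak}. The resulting isocurvature in the evaporation products was studied by Kim et al.\ \cite{Kim} and by Franciolini and Racco \cite{FR}, which are the works closest to ours. Both use a single PBH mass. Ref.~\cite{FR} identifies the DM isocurvature with the modulation of the PBH abundance and obtains $|f_{NL}|\lesssim10^{-3}$. Ref.~\cite{Kim} includes the radiation from the holes and finds that the constraint disappears once they dominate, as for a dominant curvaton \cite{LUW}. The expectation that a common source gives no isocurvature also appears in \cite{Fujita}.

In this work we show that this expectation fails for extended spectra. A long mode changes the masses of the holes as well as their number, and the DM and the entropy respond differently. It is known from modulated reheating that a spatially varying yield produces isocurvature \cite{Takahashi}. The difficulty here is that the entropy is a nonlinear functional of the spectrum, because each hole changes the expansion during the evaporation of all the others. We bound the derivative of this functional for every spectrum, without a sudden-decay approximation. For critical collapse the bounds give a minimum isocurvature amplitude, and hence CMB constraints in the regime where \cite{Kim} finds none.

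Section 2 sets up the background and two mass spectra. Section 3 derives the response of the entropy and of the DM yield, applies it to both spectra, and collects the bounds in two tables. Section 4 summarizes the results and their limitations.

\section{Primordial Black Holes and Mass Spectrum}

We consider Schwarzschild holes that neither accrete nor merge. They form in the radiation era, with a small energy fraction and long before they evaporate, so we count them as dust present from $t=0$. Their SM products thermalize at once. The DM particle $X$ is produced only by evaporation, does not annihilate, and carries a negligible share of the energy during this epoch.

We use units in which $H^2=\rho$. A comoving volume $V=a^3$ contains total energy $U$, of which $E(t)$ is in PBHs. The plasma has density $\rho_r=(U-E)/V$, pressure $P(\rho_r)$, temperature $T$ and comoving entropy $S$. We write
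\begin{equation}
c=\frac{dP}{d\rho_r}=\frac{d\ln T}{d\ln (S/V)},\qquad w_r=\frac{P}{\rho_r},\qquad
\Omega=\frac EU,\qquad w=w_r(1-\Omega).
\end{equation}
We assume that $c$ and $w_r$ lie in $[c_0,1/3]$ with $c_0>0$, and that $c=1/3$ at high temperature. The SM plasma is softest at the QCD crossover, where $c$ is slightly above $0.2$ \cite{Borsanyi,Byrnes}, so we use $c_0=1/5$ for it. We call the case $c_0=1/3$ conformal. It describes evaporation above the electroweak scale.

A prime denotes a derivative with respect to $x=\ln V$. The background equations are
\begin{equation}\label{bg}
U'=-VP\Big(\frac{U-E(t)}{V}\Big)=-wU,\qquad t'=\frac1{3H},\qquad H^2=\frac UV .
\end{equation}
They imply $H'=-(1+w)H/2$ and $T\dot S=-\dot E$. Since $d(1/H)/dt=3(1+w)/2$,
\begin{equation}\label{h}
\tfrac12\le h\equiv Ht\le\tfrac23 .
\end{equation}
The entropy grows from $S_0>0$ to a final value $S_f$. We measure the dilution and the number of e-folds of PBH domination by
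\begin{equation}
D=\frac{S_f}{S_0},\qquad \Nd=\int\Omega\,d\ln a .
\end{equation}

\subsection{Parameterization of the spectrum and its modulation}

Let $dn(M)$ be the comoving number of holes with initial mass $M$. It can be any finite measure with a maximal mass. With the lifetime $\tau(M)\propto M^3$,
\begin{equation}\label{E}
E(t)=\int M\,\big(1-t/\tau(M)\big)_+^{1/3}\,dn(M).
\end{equation}
If a hole emits $N(M)$ particles $X$ in total, the final yield is
\begin{equation}\label{Y}
Y=\frac{n_X}{s}=\frac1{S_f}\int N(M)\,dn(M).
\end{equation}
We use only the exponent $k(M)=d\ln N/d\ln M$, and assume $0\le k\le2$. For light DM, with mass far below the initial Hawking temperature, $k=2$. Superheavy DM, with mass far above that temperature, is emitted only at the end of evaporation and has $k=0$ \cite{Fujita,Cheek1}. Stable Planck-mass remnants also have $k=0$.

A small change of the spectrum at fixed $S_0$ is written as
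\begin{equation}\label{bias}
dn\;\to\;[1+\epsilon\,b(M)]\,dn .
\end{equation}
When $\epsilon$ is a long-wavelength field, $b$ is the PBH bias. The formation mechanism determines both $dn$ and $b$.

\subsection{Extended Mass Spectrum-I}

Consider Gaussian density fluctuations with rms $\sigma$ at horizon entry. A fluctuation $\delta=\sigma\nu$ above the threshold $\delta_c=\sigma\nu_c$ undergoes critical collapse \cite{NJ,Koike}, and
\begin{equation}\label{specI}
M=\mathcal K M_H(\delta-\delta_c)^\gamma,\qquad
dn=d\mu(M_H)\,\nu^j e^{-\nu^2/2}\,d\nu,\qquad \gamma=0.3558 .
\end{equation}
Here $M_H$ is the horizon mass and $\mathcal K$ is a constant. We allow $0\le j\le3$, which includes Press--Schechter counting ($j=0$) and high-peak counting ($j=3$). The measure $d\mu$ is arbitrary, but $\nu_c$ is the same throughout its support. A point mass describes a spike in the power spectrum, and a broad $d\mu$ describes a flat plateau. The Gaussian tail is cut at some large $\delta$, and the cut is removed at the end.

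Let a long mode rescale the short ones, $\sigma\to\sigma(1+\epsilon)$. At fixed $M_H$ and $\delta$ the mass is unchanged, and (\ref{specI}) gives the usual bias \cite{Tada,Young},
\begin{equation}\label{bI}
b=\nu^2-j-1 .
\end{equation}
The field $\epsilon$ may come from a light spectator. It may also come from local non-Gaussianity, in which case $\epsilon=\frac65f_{NL}\zeta_0$. Here $\zeta_0$ is the primordial curvature perturbation, and $f_{NL}$ is the physical squeezed coupling between CMB and PBH scales.

For numerical values we take
\begin{equation}\label{range}
20\le\nu_c^2\le80 .
\end{equation}
The lower limit means that the holes are rare. The upper limit comes from the following estimate. Domination needs an initial fraction $\beta\gtrsim1.6\times10^{-6}\,{\rm g}/M$ \cite{FR}, which exceeds $10^{-15}$ for $M<10^9$\,g. On the other hand, $\beta\lesssim\nu_c^2e^{-\nu_c^2/2}$, which is $3\times10^{-16}$ at $\nu_c^2=80$.

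\subsection{Extended Mass Spectrum-II}

In the domain wall mechanism \cite{RSK} a light phase $\theta$ performs a random walk during inflation, with rms step $\sigma_\theta$ per e-fold. Regions in which it crosses $\pi$ are later enclosed by walls, which collapse. Let $d=\pi-\theta$ in a patch of CMB size. A crossing $N_e$ e-folds later gives a hole of mass $M\propto e^{-2N_e}$. Counting first crossings gives
\begin{equation}\label{specII}
dn\propto e^{3N_e}\,\nu\,e^{-\nu^2/2}\,\frac{dN_e}{N_e},\qquad \nu=\frac{d}{\sigma_\theta\sqrt{N_e}},
\end{equation}
between a minimal and a maximal mass. A long mode of the phase acts through $\epsilon=-\delta d/d$, with bias $b=\nu^2-1$. This bias increases with $M$.

\section{Dark Matter Formation}

The numerator of (\ref{Y}) is linear in the spectrum, so the main task is to find the response of $S_f$.

\subsection{Response of the entropy}

Let $E(t)$ change by $\delta E(t)$. Linearizing (\ref{bg}) at fixed $x$ gives
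\begin{equation}\label{lin}
\delta U'=-c\,(\delta U-\dot E\,\delta t-\delta E),\qquad \delta t'=-\frac{\delta U}{6HU}.
\end{equation}
We introduce adjoint variables $\Lambda$ and $\Theta$, which obey
\begin{equation}\label{adj}
\Lambda'=c\Lambda-\frac{\Theta}{6HU},\qquad \Theta'=c\Lambda\dot E .
\end{equation}
After evaporation we set $\Theta=0$ and $\Lambda=1/(TS)$, which solves (\ref{adj}) because $T'=-cT$ there. Equations (\ref{lin}) and (\ref{adj}) give
\begin{equation}\label{green}
(\Lambda\,\delta U-\Theta\,\delta t)'=c\Lambda\,\delta E ,
\end{equation}
and the final value of the bracket is $\delta\ln S_f$.

We first show that
\begin{equation}\label{phi}
\Lambda>0,\qquad 0\le\varphi\equiv\frac{\Theta}{H\Lambda U}\le\Omega .
\end{equation}
Follow the solution backwards in time. As long as $\Lambda>0$ we have $\Theta\ge0$, and so $(H\Lambda)'\le[c-(1+w)/2]H\Lambda<0$. Together with $3c\le1$ this gives
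\begin{equation}
\Theta(t)=\int_t^\infty 3cH\Lambda\,|\dot E|\,dt\le H(t)\Lambda(t)E(t),
\end{equation}
which is $\varphi\le\Omega$. Then $\Lambda'/\Lambda=c-\varphi/6$ is bounded, so $\Lambda$ cannot vanish at finite $x$. This proves (\ref{phi}).

A rescaling of the comoving volume is a symmetry. It gives the solution $\delta U=(1+w)U$, $\delta t=-1/(3H)$ of (\ref{lin}), with $\delta E=E$. For this solution the bracket in (\ref{green}) is
\begin{equation}
Z=\Lambda U\Big(1+w+\frac\varphi3\Big),\qquad
\frac{Z'}{Z}=\frac{c\,\Omega}{1+w+\varphi/3},\qquad Z(+\infty)=1 .
\end{equation}
Define $r=\int c\Lambda E\,dx$, so that $Z(-\infty)=1-r$. By (\ref{phi}) and $w\le(1-\Omega)/3$, the factor $1+w+\varphi/3$ lies between $1$ and $4/3$. Therefore
\begin{equation}\label{r}
e^{-J}\le1-r\le e^{-3J/4},\qquad J=\int c\,\Omega\,dx\ge3c_0\,\Nd .
\end{equation}
In particular $r\to1$ for long domination, uniformly in the spectrum.

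In a conformal plasma $VH^{3/2}$ is the same multiple of $S$ at early and at late times, and $(\ln VH^{3/2})'=\Omega/4$. Hence $J=\frac43\ln D$ and
\begin{equation}\label{rD}
D^{-4/3}\le1-r\le D^{-1}.
\end{equation}
The number $r$ is the analogue of the curvaton transfer coefficient \cite{MWU}. A fit of that coefficient in terms of the entropy ratio was given in \cite{Kitajima}.

Now take a general perturbation. The plasma dominates as $t\to0$, so in this limit $\delta U/U\to\frac43\delta\ln S_0$, $H\delta t$ stays bounded and $\varphi\to0$. The bracket in (\ref{green}) equals $\Lambda U(\delta U/U-\varphi H\delta t)$, and so it starts from $(1-r)\,\delta\ln S_0$. Integrating (\ref{green}) and using (\ref{E}), we obtain
\begin{equation}\label{resp}
\delta\ln S_f=(1-r)\,\delta\ln S_0+\int K(M)\,\delta(dn),\qquad \int K\,dn=r,
\end{equation}
where
\begin{equation}\label{K}
K(M)=M\int_0^1\Psi\big(\tau(M)(1-\xi^3)\big)\,d\xi,\qquad
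\Psi(t)=\int_{-\infty}^{x(t)}c\Lambda\,dx .
\end{equation}
Here we used that the mass of a hole exceeds $\xi M$ exactly when $t<\tau(1-\xi^3)$. The positive kernel $K(M)$ is the fractional increase of the final entropy due to one extra hole, including its effect on all the others.

\subsection{Mass dependence of the response}

Let $p(M)=d\ln K/d\ln M$. By (\ref{K}), $(p-1)/3$ is an average, with positive weight, of
\begin{equation}
\kappa=\frac{d\ln\Psi}{d\ln t}=\frac{3c\,h}{G},\qquad G=\frac\Psi\Lambda .
\end{equation}
Both $\Psi$ and $\Lambda$ vanish at $t=0$, since $\Lambda\le1/U\propto V^{1/3}$ there. Also $\Lambda'\le c\Lambda=\Psi'$, so $G\ge1$. With (\ref{h}) this gives $0<\kappa\le2/3$, that is,
\begin{equation}\label{pgen}
\boxed{\,1<p(M)\le3\,}
\end{equation}
for every spectrum and every allowed equation of state.

For light DM we need a lower bound above 2, and we now derive one for a conformal plasma. With $L=-E'/U$, Eqs.~(\ref{bg}) and (\ref{adj}) give
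\begin{equation}
\Omega'=-L+w\Omega,\qquad
\varphi'=-3cL+\varphi\Big(\frac{1+3w}{2}-c+\frac\varphi6\Big).
\end{equation}
For $c=1/3$ the evaporation rate $L$ drops out of the equation for $q=(\Omega-\varphi)/2$, which lies in $[0,1/2]$. We find
\begin{equation}
\begin{gathered}
3q'=2q-q^2-\tfrac12\Omega(1+q),\\
3G'=1-G\big(1+q-\tfrac12\Omega\big),\qquad
3h'=1-h\big(2-\tfrac12\Omega\big).
\end{gathered}
\end{equation}
In the variables $A=(1+q)G$ and $B=(1+q)h$, the PBH fraction $\Omega$ drops out as well:
\begin{equation}\label{AB}
\begin{aligned}
3(1+q)A'&=(1+q)^2-(1+2q^2)A,\\
3(1+q)B'&=(1+q)^2-(2+q^2)B .
\end{aligned}
\end{equation}
The initial values are $A=1$ and $B=1/2$. At $A=3/2$ the right side of the first equation is $-(1-2q)^2/2\le0$, so $A$ never exceeds $3/2$. Since $G\ge1$, it follows that $\alpha=A-1$ lies in $[0,1/2]$. For $F=B-\frac12-\alpha^2$, Eq.~(\ref{AB}) gives
\begin{equation}
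3(1+q)F'=-(2+q^2)F+2q(1-2\alpha)+q^2\big(\tfrac12+2\alpha+3\alpha^2\big).
\end{equation}
The last two terms are non-negative and $F$ starts from zero, so $F\ge0$. Thus $\kappa=B/A\ge(\frac12+\alpha^2)/(1+\alpha)\ge\sqrt6-2$, and
\begin{equation}\label{pconf}
\boxed{\,2.34<3\sqrt6-5\le p(M)\le3\,}\qquad\text{(conformal plasma)}.
\end{equation}

We also need the mean exponent $\bar p=r^{-1}\int pK\,dn$, for a general plasma. Multiplying every mass by $1+\eta$ changes $\ln S_f$ by $\eta r\bar p$. This operation multiplies $E$ by $1+\eta$ and stretches its time dependence by $1+3\eta$. Hence
\begin{equation}\label{split}
r\bar p=r+3r_\tau ,
\end{equation}
where $\eta r_\tau$ is the change of $\ln S_f$ under $E(t)\to E(t/(1+\eta))$.

To bound $r_\tau$, apply this stretch together with $\delta\ln S_0=\eta/2$. Compare the stretched universe at time $(1+\eta)t$ with the original one at time $t$, and put $\delta\ln S=\eta u$ and $\delta\ln V=\eta v$. The two have the same $E$, so $\delta U=T\delta S-P\delta V$. Also $\delta\ln T=\eta c(u-v)$. Linearizing $T\,dS=-dE$ and $d\sqrt V=\frac32\sqrt U\,dt$ gives
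\begin{equation}\label{uv}
u'=\frac{S'}{S}\,\big[c(v-u)-u\big],\qquad
2v'=2-v+(1-\Omega)\big[u-w_r(v-u)\big],
\end{equation}
with initial values $(u,v)=(\frac12,2)$. In a conformal plasma these values are a constant solution.

For $c_0<1/3$, put $u_-=3c_0/2$ and $v_-=u_-+3/2$, which lie below the initial values. At $(u_-,v_-)$ the first bracket in (\ref{uv}) is $3(c-c_0)/2\ge0$. The second bracket is at least $v_--2$, so the right side of the second equation is at least $\Omega(2-v_-)\ge0$. The off-diagonal coefficients of (\ref{uv}) are non-negative, because $S'\ge0$. The solution therefore stays in the quadrant $u\ge u_-$, $v\ge v_-$.

By (\ref{resp}) the final value of $u$ is $r_\tau+(1-r)/2$. Inserting this in (\ref{split}),
\begin{equation}\label{pbar}
\boxed{\,\bar p\ge\frac52-\frac{3(1-3c_0)}{2r}\,},
\end{equation}
and $\bar p=5/2$ exactly in a conformal plasma. For $c_0=1/5$ the bound tends to $1.9$ as $r\to1$.

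\subsection{The yield and its perturbations}

Denote averages with the normalized weights $N\,dn$ and $K\,dn$ by $\av{\cdot}_X$ and $\av{\cdot}_S$. Equations (\ref{Y}), (\ref{bias}) and (\ref{resp}) give
\begin{equation}\label{dY}
\delta\ln Y=\epsilon\,\big[(1-r)\av b_S-\Delta\big],\qquad \Delta\equiv\av b_S-\av b_X .
\end{equation}

We have $k\le k_+<p_-\le p$ in two cases. For superheavy DM and any allowed plasma, $(k_+,p_-)=(0,1)$. For any DM mass and a conformal plasma, $(k_+,p_-)=(2,3\sqrt6-5)$. In both cases $K/N$ is strictly increasing. The effect of one extra hole on $\ln Y$, which is $N/\!\int\! N dn-K$, thus vanishes at no more than one mass. Adding holes at any other mass changes the yield, whether or not the peak moves.

Suppose in addition that $b$ is non-decreasing and not constant on the spectrum. Two non-decreasing functions have non-negative covariance, so multiplying a weight by a non-decreasing function of $M$ cannot lower the mean of $b$. It raises the mean if that function is strictly increasing. Let $\av{\cdot}_m$ be the average with weight $M^m dn$. Applying this fact to $M^{k_+}/N$, $M^{p_--k_+}$ and $K/M^{p_-}$ gives
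\begin{equation}\label{floor}
\boxed{\,\Delta\ge\av b_{p_-}-\av b_{k_+}>0\,}.
\end{equation}
This bound depends only on the bias and on the shape of the spectrum. It does not decrease as the domination gets longer.

Now let $\epsilon$ vary on scales far outside the horizon at evaporation. Each patch evolves as a separate universe \cite{WMLL}. The final curvature perturbation is $\zeta=\frac13\delta\ln S_f$, with $S_f$ taken per coordinate volume, and the DM isocurvature is $\Iso=\delta\ln Y$. The adiabatic mode $\zeta_0$ rescales $S_0$ and $dn$ equally and leaves $Y$ unchanged. Thus
\begin{equation}\label{main}
\zeta=\zeta_0+\zeta_{BH},\qquad \zeta_{BH}=\frac r3\av b_S\,\epsilon,\qquad
\boxed{\,\frac{\Iso}{\zeta_{BH}}=\frac3r\Big[1-r-\frac{\Delta}{\av b_S}\Big]\,}.
\end{equation}
For $r\to0$ this gives $\Iso=\av b_X\,\epsilon$, the relation used in \cite{FR}. For a single fixed mass $\Delta=0$, and we recover the curvaton ratio $3(1-r)/r$ \cite{LUW}, which vanishes under domination as found in \cite{Kim}. For an extended spectrum with an increasing bias, the last term remains.

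\subsection{Results for the two spectra}

For Spectrum-I we can evaluate $\Delta$ without knowing $d\mu$. Let $W$ be either $N$ or $K$, and let $\ell\in[0,3]$ be its logarithmic slope. At fixed $M_H$, integrate the $\nu$-derivative of $(\nu^2-\nu_c^2)\nu^{j-1}We^{-\nu^2/2}$, using $d\ln M/d\nu=\gamma/(\nu-\nu_c)$. The boundary term at $\nu_c$ is zero. The one at the upper cut disappears when the cut is removed, since $\ell\le3$. Integrating over $d\mu$, we find
\begin{equation}\label{Q}
Q\equiv\av{\nu^2-\nu_c^2}_W=2+2\gamma\av\ell_W+(j-1)\av z_W-\gamma\av{\ell y}_W ,
\end{equation}
where $z=1-\nu_c^2/\nu^2$ and $y=1-\nu_c/\nu$. These are non-negative and satisfy $\av z_W\le Q/\nu_c^2$ and $\av y_W\le Q/(2\nu_c^2)$. For $\nu_c^2\ge20$, Eq.~(\ref{Q}) gives $Q\le2+6\gamma+Q/10$, so $Q<4.6$.

Subtract (\ref{Q}) for the two weights. The last two terms contribute at most $(2+3\gamma/2)\,4.6/\nu_c^2$ in magnitude. With $\bar k=\av k_X$ and the bias (\ref{bI}),
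\begin{equation}\label{DeltaI}
\boxed{\,\big|\Delta-2\gamma(\bar p-\bar k)\big|\le\frac{12}{\nu_c^2}\,},\qquad
\nu_c^2-4\le\av b_S\le\nu_c^2+3.6 .
\end{equation}
For a conformal plasma and $r\to1$, this gives
\begin{equation}\label{lead}
\frac{\Iso}{\zeta_{BH}}=-\frac{3\gamma\,(5-2\bar k)}{\nu_c^2}+O(\nu_c^{-4}).
\end{equation}
The leading term has a simple origin. The typical mass in critical collapse scales as $\sigma^{2\gamma}$, so a region with more holes also has heavier ones, and the yield falls as $M^{k-5/2}$.

For light DM the ratio is about $-1.1/\nu_c^2$, but such DM is too warm if the holes dominate \cite{Fujita,Baldes}. We therefore concentrate on superheavy DM, for which the ratio is about $-5.3/\nu_c^2$. With $k=0$ and $r\to1$, Eqs.~(\ref{pbar}), (\ref{main}) and (\ref{DeltaI}) give, for any allowed plasma,
\begin{equation}\label{bound}
-\frac{\Iso}{\zeta_{BH}}\ \ge\ \frac{3\,[\gamma(2+9c_0)-12/\nu_c^2]}{\nu_c^2+3.6}.
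\end{equation}
For $c_0=1/5$ the right side exceeds $0.043$ throughout the range (\ref{range}).

We now take $X$ to be all of the DM and the baryons to be adiabatic. At 95\% confidence, Planck limits the isocurvature power fraction to $0.00095$ for full correlation and $0.00107$ for full anticorrelation \cite{Planck10}. In either case $|\Iso/\zeta|<0.033$. The bound (\ref{bound}) is above this limit. It would remain so if the range were extended to $\nu_c^2=105$, or alternatively if $c_0$ were lowered to $0.12$. There are two consequences.

First, suppose the holes generate the observed perturbations, so that $\zeta=\zeta_{BH}$. Then (\ref{main}) requires
\begin{equation}\label{window}
1-r>\frac{\Delta}{\av b_S}-0.011 .
\end{equation}
If $1-r\le0.003$, Eqs.~(\ref{pbar}) and (\ref{DeltaI}) give $\Delta/\av b_S>0.0143$ in the range (\ref{range}), which contradicts (\ref{window}). Hence $1-r>0.003$. Since $1-r\le e^{-9\Nd/20}$ by (\ref{r}),
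\begin{equation}
\Nd<13 .
\end{equation}
In a conformal plasma the same argument with (\ref{rD}) gives $D<120$, or $\Nd<6.4$. For an ordinary curvaton that decays into DM, isocurvature sets only a lower limit on the dilution. Here it also sets an upper limit.

Second, suppose $\epsilon=\frac65f_{NL}\zeta_0$ and $r\to1$. Then
\begin{equation}
\frac{\Iso}{\zeta}=-\frac{\frac65\Delta\,f_{NL}}{1+\frac25\av b_S\,f_{NL}} .
\end{equation}
The Planck limit and the triangle inequality give
\begin{equation}\label{fnl}
|f_{NL}|<\frac{0.0275}{\Delta-0.011\av b_S}<0.1 .
\end{equation}
The lower bound on the denominator that follows from (\ref{DeltaI}) is concave in $\nu_c^2$, so the last step needs checking only at the two ends of (\ref{range}).

The following tables evaluate (\ref{bound}), (\ref{fnl}) and (\ref{window}) for superheavy DM. They hold for every $d\mu$ and every $j\in[0,3]$. The second and third columns refer to $r\to1$, and the last to $\zeta=\zeta_{BH}$.

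\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\multicolumn{4}{|c|}{Spectrum-I, conformal plasma}\\ \hline
$\nu_c^2$ & $|\Iso/\zeta_{BH}|$ above & $|f_{NL}|$ below & $D$ below\\ \hline
20 & 0.149 & 0.030 & 26\\
40 & 0.101 & 0.028 & 44\\
60 & 0.074 & 0.032 & 73\\
80 & 0.058 & 0.039 & 118\\ \hline
\end{tabular}
\end{center}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\multicolumn{4}{|c|}{Spectrum-I, any plasma with $c_0=1/5$}\\ \hline
$\nu_c^2$ & $|\Iso/\zeta_{BH}|$ above & $|f_{NL}|$ below & $\Nd$ below\\ \hline
20 & 0.095 & 0.056 & 9\\
40 & 0.072 & 0.049 & 10\\
60 & 0.054 & 0.061 & 12\\
80 & 0.043 & 0.098 & 13\\ \hline
\end{tabular}
\end{center}

For Spectrum-II the bias increases with mass, so (\ref{floor}) shows that isocurvature again survives domination. Here the modulation is also large if the phase is already light when CMB scales leave the horizon; see \cite{Walls} for the related problem of axions from walls. Its size can be estimated from (\ref{main}). The amplitude of $\epsilon$ per logarithmic interval is $\sigma_\theta/d=1/(\nu\sqrt{N_e})$. For rare walls, with $\nu\ge2$ and $N_e\le60$, the amplitude of $\zeta_{BH}$ is then at least $0.06\,r$, compared with the observed $5\times10^{-5}$. On this estimate such holes cannot dominate, although holes of Spectrum-I with the same peak mass and $\epsilon=0$ can.

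\section{Conclusion}

We have derived the linear response of the DM yield to an arbitrary PBH mass spectrum. The entropy due to one extra hole grows with a mass exponent between 1 and 3, and between $3\sqrt6-5$ and 3 in a conformal plasma. It therefore grows faster than the number of superheavy DM particles in any allowed plasma, and faster than the number of DM particles of any mass in a conformal one. In these cases the yield is sensitive to the whole spectrum, and a bias that increases with mass leaves an isocurvature mode that PBH domination does not remove. The DM thus retains information on how the holes formed.

For critical collapse this mode has the same leading amplitude for a spike and for a flat plateau. With superheavy DM and long domination, its ratio to $\zeta_{BH}$ exceeds the Planck limit. This restricts the domination to fewer than 13 e-folds if the holes generate the observed perturbations. If the modulation comes from local non-Gaussianity, long domination requires $|f_{NL}|<0.1$. No constraint arises if long modes do not modulate PBH formation.

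The general bounds rest on the evaporation model of Section 2, and we do not claim that their constants are optimal. The numerical limits also use the collapse model (\ref{specI}), which omits the non-Gaussianity of the short modes themselves and corrections to critical scaling. If $\nu_c$ varies with the horizon mass, (\ref{main}) still holds, but $\Delta$ gains a term $\av{\nu_c^2}_S-\av{\nu_c^2}_X$ that could cancel the effect for a tuned power spectrum. Mergers during a long dominated era would change the spectrum and need a separate treatment.

\end{document}
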